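\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\ }

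\begin{document}

\title[Growth in finite codimension and slow waves for coupled LLL]{Growth of Sobolev norms in finite codimension and slow progressive waves for coupled Lowest Landau Level equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the coupled lowest Landau level system for which Schwinte and Thomann found an explicit progressive wave. We prove that every progressive wave lies on a manifold of finite codimension on which the Sobolev norms grow at the maximal rate. We also construct infinitely many new progressive waves. They have infinitely many zeros and their speed can be arbitrarily small at fixed mass, which answers two questions of these authors.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{General introduction}

The wave function of a rapidly rotating Bose--Einstein condensate is confined to the lowest Landau level, that is, to the Bargmann--Fock space
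\[
\E=\big\{u=f(z)e^{-|z|^2/2},\ f \text{ entire}\big\}\cap L^2(\C).
\]
With $\Pi$ the orthogonal projector on $\E$, it evolves by the LLL equation $i\partial_tu=\Pi(|u|^2u)$, see \cite{GGT}. Mixtures of two species lead to systems \cite{MH}. This paper is about the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&i\partial_tu=\Pi(|v|^2u),\qquad (t,z)\in\R\times\C,\\
&i\partial_tv=-\Pi(|u|^2v),
\end{aligned}
\right.
\end{equation}
introduced by Schwinte and Thomann \cite{ST}. The minus sign appears when the two species feel opposite magnetic fields, as in \cite{FU}; the second wave function is then $\ov v$.

\subsection{Mathematical motivation}

Let $H=-\Delta+|z|^2$ and let $\HH^s$ be the space of $u\in\E$ such that $H^{s/2}u\in L^2$. Its norm is equivalent to $\|\la z\ra^su\|_{L^2}$ \cite[Lemma C.1]{GGT}. By \cite[Theorems 1.1 and 1.5]{ST}, the system \eqref{sys} is globally well-posed in $\E\times\E$ and in $\HH^s\times\HH^s$, the masses $M(u)=\|u\|_{L^2}^2$ and $M(v)$ are conserved, and for integer $s$
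\begin{equation}\label{upper}
\|\la z\ra^su(t)\|_{L^2}\le\|\la z\ra^su(0)\|_{L^2}\big(1+C_sM(v)|t|\big)^s,
\end{equation}
with the same bound when $u$ and $v$ are exchanged. The rate $t^s$ is attained by an explicit progressive wave \cite{ST}, and by the multi-solitons that Thomann built from it \cite{Th}.

These examples depend on finitely many parameters and rest on an algebraic cancellation. Two issues remain. The first is whether the growth survives a perturbation of the data. The second is whether there are other progressive waves. It is asked in \cite{ST}, after Proposition 1.8, whether some have infinitely many zeros and whether their speed can be arbitrarily small at fixed mass. The first of these questions is raised again in \cite{Th}.

\subsection{Symmetries and progressive waves}

The system is invariant under phase rotations of each component, space rotations, the scaling $(u,v)(t)\mapsto K(u,v)(K^2t)$, and the magnetic translations
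\[
R_\alpha u(z)=u(z+\alpha)e^{\frac12(\ov z\alpha-z\ov\alpha)},\qquad\alpha\in\C.
\]
For real $a$ we have $R_a=e^{-ia\Gamma}$, where $\Gamma(fe^{-|z|^2/2})=i(f'-zf)e^{-|z|^2/2}$. A progressive wave of speed $\alpha$ and profile $\bU=(U,V)\in\E\times\E$ is a solution of the form
\[
\bu_*(t)=\big(e^{-i\lambda t}R_{\alpha t}U,\ e^{-i\mu t}R_{\alpha t}V\big),\qquad\lambda,\mu\in\R.
\]
It is located near $z=-\alpha t$. If $\alpha\ne0$ and $\bU\neq0$, then neither $U$ nor $V$ vanishes identically. Set $u^*(z)=\ov{u(\ov z)}$ and
\[
\Phi=\kappa(1+i\sqrt3z)e^{-|z|^2/2},\qquad\kappa^2=\frac8{\sqrt3},\qquad\lambda_0=\frac7{\sqrt3},\qquad\alpha_0=\frac{\sqrt3}{32\pi}.
\]
Then $M(\Phi)=1/\alpha_0$, and $(\Phi,\Phi^*)$ is the profile of a wave with $\alpha=1$ and $\lambda=-\mu=\lambda_0$. By \cite[Theorem 1.6]{ST}, it is up to the symmetries the only wave with $\alpha\neq0$ and finitely many zeros. In particular,
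\begin{equation}\label{classi}
\text{if $\alpha\ne0$ and $U,V$ have finitely many zeros, then } |\alpha|=\alpha_0M(U).
\end{equation}

\subsection{Growth of Sobolev norms on a manifold of finite codimension}

The Hermite functions $\varphi_n=(\pi n!)^{-1/2}z^ne^{-|z|^2/2}$, $n\ge0$, form an orthonormal basis of $\E$. We use the same notation for spaces of functions and spaces of pairs.

\begin{thm}\label{thm1}
Let $\bu_*$ be any progressive wave of \eqref{sys} with speed $\alpha\ne0$ and profile $\bU\ne0$. Then $\bU\in\HH^s$ for all $s$. Moreover, there exist an integer $m\ge1$ and a finite dimensional real space $\mathcal V$, made of pairs of finite combinations of the $\varphi_n$, with the following property.

For every integer $s\ge2m$ there are $\varepsilon,c,C>0$ and a Lipschitz map
\[
\Psi:\{h_0\in\HH^s,\ \|h_0\|_{\HH^s}<\varepsilon\}\longrightarrow\mathcal V,\qquad\Psi(0)=0,
\]
such that the solution $\bu=(u,v)$ with $\bu(0)=\bU+h_0+\Psi(h_0)$ satisfies, for all $t\ge0$:
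\begin{enumerate}[$(i)$]
\item $\|\bu(t)-\bu_*(t)\|_{L^2(\C)}\le C\|h_0\|_{\HH^s}$;
\item for all $R\ge0$, on the half-plane $D_{t,R}=\{\mathrm{Re}(\ov\alpha(z+\alpha t))\le|\alpha|R\}$,
\[
\|\bu(t)-\bu_*(t)\|_{L^2(D_{t,R})}\le Ce^R\la t\ra^{m-s}\|h_0\|_{\HH^s};
\]
\item for all $0<r\le s$,
\[
c\la t\ra^r\le\|u(t)\|_{\HH^r}\le C\la t\ra^r,\qquad c\la t\ra^r\le\|v(t)\|_{\HH^r}\le C\la t\ra^r.
\]
\end{enumerate}
\end{thm}

If $h_0$ is restricted to a closed complement of $\mathcal V$, these data form a Lipschitz submanifold of $\HH^s$ of codimension $\dim\mathcal V$. The half-plane $D_{t,R}$ contains the wave and everything in front of it. Thus the perturbation is left behind, and the wave is asymptotically stable along the manifold.

\begin{cor}\label{cor1}
There are integers $n_0,s_0$ such that the following holds. For every integer $s\ge s_0$ and every $(u_0,v_0)\in\HH^s$, one can modify the first $n_0$ Hermite coefficients of $u_0$ and $v_0$ so that both components of the solution have $\HH^s$ norm comparable to $t^s$ as $t\to+\infty$.
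\end{cor}

Indeed, apply Theorem \ref{thm1} to $\bU=(\Phi,\Phi^*)$ and $h_0=(u_0,v_0)/K$ with $K$ large, and rescale. The modification is not small.

Let us compare with other equations. For the cubic NLS on $\mathbb T^2$, arbitrarily large finite growth was obtained in \cite{CKSTT}, and solutions whose norm tends to infinity were recently constructed by Chen \cite{Chen}. Unbounded orbits are also known for resonant models and on wave guides \cite{Hani,HPTV}. For the cubic Szeg\H o equation, generic solutions are unbounded along a sequence of times \cite{GG1}. Growth at a definite rate occurs in finite dimensional invariant families of several related systems \cite{Xu,Thi,BG}. An open set of data with growing norms exists for the damped Szeg\H o equation \cite{GG2}, which is not Hamiltonian. We do not know of an earlier autonomous Hamiltonian model of this kind where maximal growth, at all large times, was proved on a set of finite codimension.

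The proof uses the exponential weights of Pego and Weinstein \cite{PW} and the Lyapunov--Perron construction of stable manifolds (see \cite{Sch} for NLS). Here the radiation does not disperse, and we cannot describe its evolution. What replaces dispersion is that small solutions are too slow to follow the wave.

We do not compute $\dim\mathcal V$, and our arguments do not apply to the scalar LLL equation. The next remark shows that some restriction on the data is necessary.

\begin{rem}
For $a,b>0$ let $U=(a+i\sqrt3bz)e^{-|z|^2/2}$ and $V=(b-i\sqrt3az)e^{-|z|^2/2}$. Formula \eqref{prod} below gives, for some real $\lambda,\mu$,
\[
\Pi(|V|^2U)=(\lambda+B)U,\quad-\Pi(|U|^2V)=(\mu+B)V,\quad B=\frac{b^2-a^2}{16}H+\frac{\sqrt3ab}8\Gamma.
\]
If $a\ne b$, then $B$ is conjugate by a magnetic translation to an affine function of $H$. The solution $(e^{-it(\lambda+B)}U,e^{-it(\mu+B)}V)$ is then bounded in every $\HH^s$. Hence $(\Phi,\Phi^*)$ is a limit of data with bounded orbits.
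\end{rem}

\subsection{Progressive waves with an infinite number of zeros}

Our second result answers both questions of \cite{ST}.

\begin{thm}\label{thm2}
Let $N=2n+1\ge3$. There is a sequence of progressive waves of \eqref{sys}, with speed $\alpha=1$ and profiles $(U_k,U_k^*)$, such that as $k\to\infty$
\[
U_k=\sum_{j=-n}^ne^{i\phi_{j,k}}R_{-x_{j,k}}\Phi+o(1)\ \text{ in }L^2(\C),\qquad x_{j+1,k}-x_{j,k}\longrightarrow+\infty,
\]
for some real numbers $\phi_{j,k}$, $x_{j,k}$. Each $U_k$ has infinitely many zeros, and
\[
\frac{|\alpha|}{M(U_k)}\longrightarrow\frac{\alpha_0}N.
\]
Consequently, for every prescribed positive mass there are progressive waves with arbitrarily small nonzero speed.
\end{thm}

Theorem \ref{thm1} applies to each of these waves. It is shown in \cite{Th} that distant copies of the explicit wave travel together for a long but finite time. In Theorem \ref{thm2} they form an exact bound state.

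The difficulty is that the spectrum of $\Gamma$ is the whole real line. Thus $\Phi$ is an embedded soliton in the sense of \cite{YMK}: if its frequency is changed by $\delta$, it emits a plane wave of amplitude of order $\delta$. We arrange that the waves emitted by the $N$ copies cancel outside the train. Between two copies at distance $d$, the plane wave carries a flux of order $\delta^2$, which has to be compensated by the overlap of the Gaussian tails. This forces $\delta$ to be of order $d^{7/4}e^{-d^2/4}$, up to the variations of $d$ along the train.

The picture is that of multi-pulse orbits near a homoclinic loop to a saddle-center, due to Mielke, Holmes and O'Reilly \cite{MHO} (see the survey \cite{Cha}), and our reduction is inspired by Lin's method \cite{Lin}. Those results do not apply here, since the profile equation is nonlocal and the overlaps are Gaussian.

\subsection{Plan of the paper}

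We finish this section with related systems and notations. Theorem \ref{thm1} is proved in Section \ref{S2} and Theorem \ref{thm2} in Section \ref{S3}. The appendix contains the decay of general profiles and the computation of the interaction between two waves.

\subsection{On related equations}

\subsubsection{Systems with dispersion}
The change of unknown $(u,v)\mapsto e^{-itH}(u,v)$ adds the terms $Hu$ and $Hv$ to the right-hand sides of \eqref{sys} \cite[Section 1.7.2]{ST}, and it preserves the $\HH^s$ norms. The growth in Theorem \ref{thm1} is therefore a transfer of energy to high modes for a Schr\"odinger system whose linear part has discrete spectrum.

\subsubsection{Systems with more general nonlinearities}
The growth also survives perturbations of the equation.

\begin{prop}\label{prop1}
Let $p$ be a real symmetric polynomial in two variables, with no term of degree less than $2$. If $\gamma\in\R$ is small enough, the system
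\[
i\partial_tu=\Pi\big[(|v|^2+\gamma\partial_1p(|u|^2,|v|^2))u\big],\qquad i\partial_tv=-\Pi\big[(|u|^2+\gamma\partial_2p(|u|^2,|v|^2))v\big]
\]
has a progressive wave of speed $1$ whose profile is close to $(\Phi,\Phi^*)$. Items $(i)$ and $(ii)$ of Theorem \ref{thm1}, and the lower bounds in $(iii)$, hold for this wave.
\end{prop}

\subsection{Analysis in the Bargmann--Fock space and notations}

We write $z=x+iy$, $\|\cdot\|=\|\cdot\|_{L^2(\C)}$, $\la u,v\ra=\int u\ov v\,dL$ with $L$ the Lebesgue measure, and $(u|v)=\mathrm{Re}\la u,v\ra$. The kernel of $\Pi$ is
\[
K(z,z')=\frac1\pi e^{z\ov{z'}-|z|^2/2-|z'|^2/2},\qquad|K(z,z')|=\frac1\pi e^{-|z-z'|^2/2}.
\]
For $\rho>0$ with $\log\rho$ Lipschitz, let $\E_\rho$ be the space of $u=fe^{-|z|^2/2}$ with $f$ entire and $\|\rho u\|<\infty$. The bound on $K$ gives the following facts, which we use without comment.

$\bullet$ $\Pi$ is the identity on $\E_\rho$. One has $\|\rho\,\Pi F\|\le C\|\rho F\|$, and $\|\rho u\|_{L^\infty}\le C\|\rho u\|$ for $u\in\E_\rho$.

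$\bullet$ The dual of $\E_\rho$ is $\E_{1/\rho}$. The $\la\psi,\varphi_n\ra$ are multiples of the Taylor coefficients of $\psi e^{|z|^2/2}$, so the $\varphi_n$ span a dense subspace of $\E_\rho$.

$\bullet$ If $b$ is bounded and tends to $0$ at infinity, then $u\mapsto\Pi(bu)$ and $u\mapsto\Pi(b\ov u)$ are compact on $\E_\rho$, by Montel's theorem.

Finally, let $g,G$ be entire functions, one of them a polynomial, such that $ge^{-|z|^2/2}$ and $Ge^{-|z|^2}$ grow at most exponentially. Then
\begin{equation}\label{prod}
\Pi\big(\ov g\,G\,e^{-3|z|^2/2}\big)=\tfrac12e^{-|z|^2/2}\,g^*(\partial_z)\big[G(z/2)\big].
\end{equation}

\section{Growth of Sobolev norms near a progressive wave}\label{S2}

We write \eqref{sys} as $i\partial_t\bu=\Pi f(\bu)$, with $f(u,v)=(|v|^2u,-|u|^2v)$. By a rotation and a scaling we may assume that $\alpha=-1$, so the wave is located near $z=t$. Then $\bu_*(t)=e^{-t\cA}\bU$, where
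\[
e^{t\cA}=\mathrm{diag}(e^{i\lambda t},e^{i\mu t})R_t,\qquad|e^{t\cA}g|(z)=|g|(z+t).
\]
By Lemma \ref{lemdecay}, $\bU$ belongs to every $\HH^s$ and $|\bU|\le C_ke^{-k|x|}$ for all $k$. If $\bu=e^{-t\cA}(\bU+w)$, the system becomes
\begin{equation}\label{eqw}
\partial_tw=(\cA+\cB)w-i\Pi\big(q(w)+f(w)\big),
\end{equation}
where
\[
\cB w=-i\Pi\big(f'(\bU)w\big),\qquad q(w)=f(\bU+w)-f(\bU)-f'(\bU)w-f(w).
\]
Evolution equations are understood in Duhamel form. We set
\[
\omega(x)=\min(1,e^x),\qquad Y=\E_{e^x}.
\]

\subsection{Small solutions do not follow the wave}

\begin{lem}\label{lemsmall}
Let $s\ge1$. Let $\bu,\bu'$ be the solutions of \eqref{sys} with data $h_0,h_0'$, and put $h=e^{t\cA}\bu$, $h'=e^{t\cA}\bu'$. If $h_0,h_0'$ are small enough in $\HH^s$, then
\[
\|\omega\,(h-h')(t)\|\le C\la t\ra^{-s}\|h_0-h_0'\|_{\HH^s},\qquad t\ge0.
\]
\end{lem}

\begin{proof}
Let $\rho=\omega(x-t)\,(2s+\max(x,t))^s$. The function $\log\rho$ is $1$-Lipschitz in $x$, and $\rho\ge\la t\ra^s\omega(x-t)$. Moreover $\partial_t\rho=0$ for $x>t$, and $\partial_t\rho\le-\rho/2$ for $x<t$. With $e=\rho|\bu-\bu'|$ and $b=|\bu|+|\bu'|$ we get
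\[
\frac d{dt}\|e\|^2\le-\|e\|^2_{L^2(x<t)}+C\iint e^{-|z-z'|^2/4}e(z)e(z')b(z')^2\,dL(z)dL(z').
\]
By conservation of mass, $\|b\|_{L^\infty}$ is small. So the part of the integral where $x,x'<t$ is absorbed by the negative term. On the remaining part, $\omega(x'-t)\ge e^{-|z-z'|}$, whence
\[
b(z')\le Ce^{|z-z'|}\la t\ra^{-s}\big(\|\rho\bu\|+\|\rho\bu'\|\big).
\]
By Young's inequality,
\[
\frac d{dt}\|e\|^2\le C\la t\ra^{-2s}\big(\|\rho\bu\|^2+\|\rho\bu'\|^2\big)\|e\|^2.
\]
Taking first $\bu'=0$, a continuity argument gives $\|\rho\bu\|\le C\|h_0\|_{\HH^s}$ for all $t\geq0$, and likewise for $\bu'$. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{The linearized flow}

Let $S(t)$ be the group generated by $\cA+\cB$ on the real Hilbert space $Y$.

\begin{lem}\label{lemlin}
There are a projection $\cP$ of finite rank on $Y$ commuting with $S(t)$, an integer $m\ge1$ and $\nu>0$ such that, for $t\ge0$,
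\begin{equation}\label{dicho}
\|S(t)(1-\cP)\|_{Y\to Y}\le Ce^{-\nu t},\qquad\|S(-t)\cP\|_{Y\to Y}\le C\la t\ra^{m-1}.
\end{equation}
Moreover,
\begin{equation}\label{Pgain}
\|\cP g\|_Y\le C\|\omega e^xg\|,\qquad g\in Y.
\end{equation}
\end{lem}

\begin{proof}
We have $\|e^{t\cA}\|_{Y\to Y}=e^{-t}$, and $\cB$ is compact. By Duhamel's formula $S(t)-e^{t\cA}$ is compact, so the essential spectral radius of $S(t)$ is at most $e^{-t}$. For such a quasi-compact semigroup, the spectrum of the complexified generator in $\{\mathrm{Re}\ge0\}$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the semigroup decays exponentially on the complementary spectral subspace \cite[Section V.3]{EN}. The spectral projection $\cP$ on these eigenvalues is real, and it satisfies \eqref{dicho}.

Now apply $S(-t)\cP$ to the identity $e^{t\cA}g=S(t)g-\int_0^tS(t-t')\cB e^{t'\cA}g\,dt'$ and let $t\to+\infty$. This gives
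\[
\cP g=\int_0^\infty S(-t)\cP\cB e^{t\cA}g\,dt.
\]
By the decay of $\bU$, for $t\geq 0$ we have $\|\cB e^{t\cA}g\|_Y\le C\|e^{-2|x-t|}g\|\le Ce^{-t}\|\omega e^xg\|$, and \eqref{Pgain} follows.
\end{proof}

The range of $\cP$ need not be contained in $L^2$. By density, however, there is a space $\mathcal V$ of finite combinations of Hermite functions that $\cP$ maps isomorphically onto its range. We denote the inverse map by $\mathcal J:\mathrm{Ran}\,\cP\to\mathcal V$.

\subsection{Construction of the manifold: proof of Theorem \ref{thm1}}

Fix an integer $s\ge2m$.

\step{Step 1: truncation.}
Let $\chi\in C_c^\infty(\C^2;\R)$ equal $1$ on the unit ball and vanish outside the ball of radius $2$. For $0<\eta<1$ put $f_\eta(w)=\chi(w/\eta)f(w)$ and $q_\eta(w)=\chi(w/\eta)q(w)$. The constants below do not depend on $\eta$. Let $h$ be as in Lemma \ref{lemsmall}, with $\|h_0\|_{\HH^s}<\varepsilon$ and $\varepsilon/\eta$ small. Then $|h|\le\eta$, so $\partial_th=\cA h-i\Pi f_\eta(h)$.

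The function $w=h+r$ solves the truncated version of \eqref{eqw} if
\begin{equation}\label{eqr}
\partial_tr=(\cA+\cB)r+\cG(h,r),\qquad\cG(h,r)=\cB h-i\Pi Q(h,r),
\end{equation}
where $Q(h,r)=q_\eta(h+r)+f_\eta(h+r)-f_\eta(h)$. We have $Q(0,0)=0$ and the pointwise bounds
\[
|\partial_rQ|\le C\min(\eta,|h|+|r|),\qquad|\partial_hQ|\le C|\bU|+C\min(1,|r|).
\]
Assume that $\|r\|_Y,\|r'\|_Y\le1$. Distinguishing between $x<0$ and $x>0$, we see that $e^x|\partial_hQ|\le C\omega$. Using \eqref{Pgain} for the last line, we obtain
\begin{equation}\label{Gest}
\begin{aligned}
\|\cG(h,r)-\cG(h',r)\|_Y&\le C\|\omega(h-h')\|,\\
\|\cG(h,r)-\cG(h,r')\|_Y&\le C\eta\|r-r'\|_Y,\\
\|\cP(\cG(h,r)-\cG(h,r'))\|_Y&\le C\big(\|\omega h\|+\|r\|_Y+\|r'\|_Y\big)\|r-r'\|_Y.
\end{aligned}
\end{equation}

\step{Step 2: the fixed point.}
For $r\in C(\R_+;Y)$ let $\|r\|_*=\sup_{t\ge0}\la t\ra^{s-m}\|r(t)\|_Y$. Writing $\cG(t)=\cG(h(t),r(t))$, define
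\begin{align*}
\xi(t)&=-\int_t^\infty S(t-t')\cP\cG(t')\,dt',\\
\mathcal T(r)(t)&=\xi(t)+S(t)(1-\cP)\mathcal J\xi(0)+\int_0^tS(t-t')(1-\cP)\cG(t')\,dt'.
\end{align*}
Suppose that $\|r\|_*,\|r'\|_*\le\eta$. Since $2(s-m)\ge s$, the last right-hand side in \eqref{Gest} is at most $C\eta\la t\ra^{-s}\|r-r'\|_*$. Also $\int_t^\infty\la t'-t\ra^{m-1}\la t'\ra^{-s}dt'\le C\la t\ra^{m-s}$. Hence \eqref{dicho}, \eqref{Gest} and Lemma \ref{lemsmall} give
\[
\|\mathcal T_{h_0}(r)-\mathcal T_{h_0'}(r')\|_*\le C\eta\|r-r'\|_*+C\|h_0-h_0'\|_{\HH^s},\qquad\mathcal T_0(0)=0.
\]
We fix $\eta$ small and then $\varepsilon$ small. The map $\mathcal T$ is a contraction of the ball $\|r\|_*\le\eta$. Its fixed point depends in a Lipschitz way on $h_0$, and $\|r\|_*\le C\|h_0\|_{\HH^s}$. It solves \eqref{eqr}, and
\[
\Psi(h_0):=r(0)=\xi(0)+(1-\cP)\mathcal J\xi(0)=\mathcal J\xi(0)\in\mathcal V.
\]
The function $w=h+r$ satisfies
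\begin{equation}\label{wloc}
\|\omega\,w(t)\|\le C\la t\ra^{m-s}\|h_0\|_{\HH^s}.
\end{equation}

\step{Step 3: removal of the truncation.}
The truncated nonlinearity is globally Lipschitz both on $\E$ and on $\E_\omega$, and $w(0)\in\E$. By uniqueness in $\E_\omega$, we get $w\in C(\R_+;\E)$. The group $e^{t\cA}$ is unitary on $\E$, and $\mathrm{Im}(\ov w\cdot f_\eta(w))=0$. Therefore
\[
\frac d{dt}\|w\|^2\le C\int_\C|\bU||w|^2dL\le C\|\omega w\|^2.
\]
Since $s-m\ge1$, \eqref{wloc} yields $\|w(t)\|\le C\|h_0\|_{\HH^s}$. Reducing $\varepsilon$, we get $|w|\le\eta$, so $w$ solves \eqref{eqw}. This proves $(i)$, and \eqref{wloc} gives $(ii)$.

By $(i)$, for small $\varepsilon$ each component of $\bu(t)$ keeps a fixed amount of mass in a disc of fixed radius centered at $z=t$. This gives the lower bounds in $(iii)$. The upper bounds follow from \eqref{upper}, the conservation of mass and H\"older's inequality. \qed

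\section{Progressive waves with an infinite number of zeros}\label{S3}

\subsection{Reduction to a scalar equation}

Since $\Gamma(u^*)=-(\Gamma u)^*$, the pair $(U,U^*)$ is the profile of a wave with $\alpha=1$ and $\mu=-\lambda$ as soon as
\[
\cF(U,\lambda):=(\Gamma+\lambda)U-\cN(U)=0,\qquad\cN(U)=\Pi(|U^*|^2U).
\]
We set
\[
A=\Gamma+\lambda_0,\qquad T_a=e^{iaA}=e^{i\lambda_0a}R_{-a},\qquad\cS(U)=\la AU,U\ra-\tfrac12\|UU^*\|^2.
\]
Then $d\cS(U)w=2(\cF(U,\lambda_0)|w)$. The map $\cF(\cdot,\lambda)$ commutes with the operators $e^{i\theta}T_a$, and with the reflection $u^\flat(z)=\ov{u(-\ov z)}$. Note that $(T_au)^\flat=T_{-a}u^\flat$. We call $u$ even if $u^\flat=u$ and odd if $u^\flat=-u$. The function $\Phi$ is even. Expand
\[
\cN(\Phi+w)=\cN(\Phi)+\cK w+\cN_2(w)+\cN(w),
\]
with $\cK$ real linear and $\cN_2$ quadratic. The operator $\cL=A-\cK$ is symmetric for $(\cdot|\cdot)$. By the invariances, it annihilates the odd functions
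\[
Z_1=i\Phi,\qquad Z_2=iA\Phi.
\]

We work in the real spaces $X=\E_{e^{|x|}}$ and $X^1=\{u\in X,\ Au\in X\}$. For an interval $I$, define the truncated plane wave
\[
E_I=\int_IT_a\varphi_0\,da,\qquad E_\pm=E_{\R_\pm}.
\]
These are bounded functions, $E_-=E_+^\flat$, and
\[
AE_{[a,b]}=i(T_a-T_b)\varphi_0,\qquad AE_\pm=\pm i\varphi_0,\qquad(\varphi_0|E_\pm)=c_0:=\sqrt{\pi/2}\,e^{-\lambda_0^2/2}.
\]
In particular $E_\R\ne0$. It spans the kernel of $A$, which is a first order differential operator on entire functions.

\subsection{The linearized operator}

\begin{lem}\label{lemfred}
The kernel of $\cL:X^1\to X$ is spanned by $Z_1,Z_2$. Its range is the annihilator of four independent functions $\psi_1,\psi_2,Z_1,Z_2\in\E_{e^{-|x|}}$, where $\psi_1$ is even, $\psi_2$ is odd and $(\Phi|\psi_1)=1$. Neither of the real linear forms
\[
\ell_k(a)=\big(\cL(aE_+)\,|\,\psi_k\big),\qquad a\in\C,\quad k=1,2,
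\]
vanishes identically.
\end{lem}

\begin{proof}
$\bullet$ We first compute the index. Let $\widetilde X=X^1\oplus\C E_+\oplus\C E_-$. The sum is direct because $|E_\R|$ does not depend on $x$. For $F\in X$, the functions
\[
u_+=-i\int_0^\infty T_aF\,da\in\E_{e^{-x}},\qquad u_-=i\int_{-\infty}^0T_aF\,da\in\E_{e^x}
\]
both solve $Au=F$. So $u_+-u_-=cE_\R$ for some $c\in\C$, and $u_+-cE_+=u_-+cE_-$ belongs to $X^1$. Thus $A:\widetilde X\to X$ is onto, with kernel $\C E_\R$. Since $\cK:\widetilde X\to X$ is compact, $\cL$ has real index $2$ on $\widetilde X$, and real index $-2$ on $X^1$.

$\bullet$ Next we solve $\cL u=0$ in power series. Write $u=\kappa\,h(\zeta)e^{-|z|^2/2}$ with $\zeta=i\sqrt3z$ and $h=\sum h_n\zeta^n$. By \eqref{prod}, the equation reads
\[
(7-3\partial_\zeta-\zeta)h=4h(-3\partial_\zeta)\Big(1-\frac{\zeta^2}4\Big)+4(1-3\partial_\zeta)\sum_{n\ge0}B_n\zeta^n,
\]
where $B_n=2^{-n}\big[(h_n-h_{n-1})+(-1)^n(\ov{h_n}-\ov{h_{n-1}})\big]$ and $h_{-1}=0$. The real and imaginary parts $h_n=p_n+iq_n$ decouple. They correspond to the even and odd parts of $u$. The coefficients of $1,\zeta,\zeta^2$ give
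\[
5p_0+3p_1=18p_2,\qquad p_0+11p_1=6p_2,\qquad9p_3=p_0+p_1+5p_2,
\]
and three times the single relation $q_0=q_1+2q_2$.

For $n\ge3$, the coefficient of $\zeta^n$ determines $p_{n+1}$ and $q_{n+1}$ from the previous ones. Indeed they appear with one of the nonzero factors $3(n+1)$ or $3(n+1)(1-2^{2-n})$. Hence the space $\mathcal W$ of formal solutions has real dimension $4$, with parameters $p_1,q_1,q_2,q_3$. The even solutions have $p_0=15p_1$. Their scalar product with $\Phi$ is $\pi\kappa^2(p_0+3p_1)=18\pi\kappa^2p_1$.

$\bullet$ If $\psi\in\E_{e^{-|x|}}$ annihilates $\cL X^1$, testing on $\C\varphi_n$ shows that $\psi\in\mathcal W$. The cokernel therefore has dimension at most $4$. Since the index is $-2$ and the kernel contains $Z_1,Z_2$, the kernel has dimension $2$ and the cokernel is all of $\mathcal W$. This defines $\psi_1$ and $\psi_2$.

The kernel of $\cL$ in $\widetilde X$ is contained in $\mathcal W$, so $\cL\widetilde X$ has codimension at most $2$. It is annihilated by $Z_1$ and $Z_2$. If $\ell_k=0$, then by parity $\psi_k$ also annihilates $\cL(aE_-)$ for all $a$, hence all of $\cL\widetilde X$. This is impossible.
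\end{proof}

Choose $Y_1,Y_2,Y_1',Y_2'\in X$ dual to $\psi_1,\psi_2,Z_1,Z_2$ and with the same parities. For $F\in X$ there is a unique $\cM F\in X^1$, orthogonal to $Z_1,Z_2$, such that
\begin{equation}\label{defM}
\cL\cM F+F=\sum_{k=1}^2\Big((F|\psi_k)Y_k+(F|Z_k)Y_k'\Big).
\end{equation}
The operator $\cM$ is bounded and commutes with $\flat$.

For $p=(a^+,a^-,\delta)\in\C^2\times\R$ we set
\[
e_p=a^+E_++a^-E_-,\qquad F_p=\cL e_p+\delta\Phi,\qquad w_p=e_p+\cM F_p,\qquad\mu_k(p)=(F_p|\psi_k).
\]
Then $(F_p|Z_k)=0$ and
\[
\mu_1(p)=\ell_1(a^+)+\ell_1(\ov{a^-})+\delta,\qquad\mu_2(p)=\ell_2(a^+)-\ell_2(\ov{a^-}).
\]
When $\mu_1(p)=\mu_2(p)=0$, the function $w_p$ solves $\cL w_p+\delta\Phi=0$. It describes a plane wave crossing the profile $\Phi$. The next lemma computes the resulting flux.

\begin{lem}\label{lemflux}
If $\mu_1(p)=\mu_2(p)=0$, then
\[
\big(\delta w_p-\cN_2(w_p)\,|\,Z_1\big)=c_0\big(|a^+|^2-|a^-|^2\big),\qquad\big(\delta w_p-\cN_2(w_p)\,|\,Z_2\big)=0.
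\]
\end{lem}

\begin{proof}
By the invariances, $(\cF(U,\lambda)|iBU)=0$ for $U\in X^1$, $\lambda\in\R$ and $B\in\{1,A\}$. For $\tau>0$ let
\[
w^\tau=w_p-a^+T_\tau E_+-a^-T_{-\tau}E_-\in X^1,\qquad k_\tau=A(w_p-w^\tau)=ia^+T_\tau\varphi_0-ia^-T_{-\tau}\varphi_0.
\]
Take $U=\Phi+tw^\tau$, $\lambda=\lambda_0+t\delta$, and identify the coefficient of $t^2$. As $\tau\to\infty$, $\cK(w_p-w^\tau)$ tends to $0$ exponentially in $L^2$, while $\|Bw^\tau\|=O(\tau)$. Hence
\[
\big(\delta w^\tau-\cN_2(w^\tau)\,|\,iB\Phi\big)=-\big(\cL w^\tau+\delta\Phi\,|\,iBw^\tau\big)=(k_\tau|iBw^\tau)+o(1).
\]
Near $z=\pm\tau$, the function $w^\tau$ is asymptotic to $a^\pm T_{\pm\tau}E_\mp$. So for $B=1$ the right-hand side tends to $c_0(|a^+|^2-|a^-|^2)$. For $B=A$ we have $(k_\tau|iAw^\tau)=(k_\tau|iAw_p)$, which tends to $0$ because $Aw_p\in X$.
\end{proof}

\subsection{Interaction of distant waves}

Put $\epsilon(d)=d^{7/4}e^{-d^2/4}$. The following lemma is proved in the appendix.

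\begin{lem}\label{lemJ}
There is a smooth function $J(d,\Theta)$ with the following properties. Let $\Sigma=\sum_{|j|\le n}e^{i\theta_j}T_{x_j}\Phi$, and assume that $|x_j-x_{j-1}-d|\le1$ for all $j$. Then, as $d\to\infty$,
\begin{equation}\label{Sexp}
\cS(\Sigma)=N\cS(\Phi)+\sum_{-n<j\le n}J(x_j-x_{j-1},\theta_j-\theta_{j-1})+O(e^{Cd-d^2}),
\end{equation}
and the first derivatives of the remainder in $x_j,\theta_j$ obey the same bound. At the point $\Theta=-\frac\pi2-\lambda_0d-\vartheta d^{-1/2}$, uniformly for bounded $\vartheta$,
\begin{equation}\label{Jasym}
\partial_\Theta J=24\pi\,\epsilon(d)^2\big(\vartheta+o(1)\big),\qquad\partial_dJ=12\pi\,d^{1/2}\epsilon(d)^2\Big(\vartheta^2-\frac4{\sqrt3}+o(1)\Big).
\end{equation}
\end{lem}

\subsection{Construction of the trains: proof of Theorem \ref{thm2}}

From now on the constants depend on $N=2n+1$.

\step{Step 1: the Ansatz.}
Let $d$ be large and $\fm=e^{d/100}\epsilon(d)$. The unknown parameters are $\delta\in\R$ and $(d_j,\Theta_j,a_j)\in\R\times\R\times\C$ for $1\le j\le n$. They are subject to
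\begin{equation}\label{adm}
|d_j-d|\le\tfrac1{100},\qquad|a_j|\le\fm,\qquad|\delta|\le\fm.
\end{equation}
Since $\epsilon(d_j)\ge ce^{-d/200}\epsilon(d)$, we have
\begin{equation}\label{margin}
e^{-d}\fm=o(\epsilon(d_j)),\qquad e^{-d}\fm^2=o(\epsilon(d_j)^2).
\end{equation}
Set $x_0=\theta_0=0$, and $x_{\pm j}=\pm(d_1+\dots+d_j)$, $\theta_{\pm j}=\pm(\Theta_1+\dots+\Theta_j)$ for $1\le j\le n$. Let $G_j=e^{i\theta_j}T_{x_j}$. We look for an even solution of $\cF(U,\lambda_0+\delta)=0$ of the form
\[
U=\Sigma+W,\qquad\Sigma=\sum_{|j|\le n}G_j\Phi,\qquad W=\Xi+\sum_{|j|\le n}G_jw_j,
\]
where $w_j\in X^1$, $w_{-j}=w_j^\flat$, and
\[
\Xi=\sum_{j=1}^n(\Xi_j+\Xi_j^\flat),\qquad\Xi_j=a_jG_{j-1}E_{[0,d_j]}=a_je^{-i\Theta_j}G_jE_{[-d_j,0]}.
\]
Thus $a_j$ is the amplitude of the plane wave between the copies $j-1$ and $j$, and we put $a_{n+1}=0$. The amplitudes seen by the copy $j$ are recorded in $p_j=(a_j^+,a_j^-,\delta)$, where
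\[
p_0=(a_1,\ov{a_1},\delta),\qquad p_j=(a_{j+1},e^{-i\Theta_j}a_j,\delta),\qquad a_{-j}^\pm=\ov{a_j^\mp}\qquad(1\le j\le n).
\]
With these definitions $A\Xi=\sum_jG_jAe_{p_j}$. It follows that
\begin{equation}\label{split}
\cF(U,\lambda_0+\delta)=\sum_{|j|\le n}G_j(\cL w_j+F_j),\qquad F_j=F_{p_j}-\cK r_j+\mathbf 1_{j=0}\cR,
\end{equation}
where
\[
r_j=G_j^{-1}W-e_{p_j}-w_j,\qquad\cR=\delta W+\sum_{|j|\le n}G_j\big(\cN(\Phi)+\cK G_j^{-1}W\big)-\cN(U).
\]

\step{Step 2: the fixed point.}
We solve $w_j=\cM F_j$, $|j|\le n$, in the ball $\max_j\|w_j\|_X\le C_1\fm$, with $C_1$ a large constant. There $\|W\|_{L^\infty}\le C\fm$ and $\|W\|_X\le e^{Cd}\fm$.

The function $r_j$ is the sum of the $G_j^{-1}G_kw_k$, $k\ne j$, and of an integral of the $T_a\varphi_0$ over $|a|\ge d-1$ with coefficients $O(\fm)$. Hence
\[
\|\cK r_j\|_X\le C\|e^{-|x|}r_j\|_{L^\infty}\le Ce^{-d}\fm,
\]
and the Lipschitz constant of $\cK r_j$ with respect to $(w_k)$ is $O(e^{-d})$.

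Next, $|G_j\Phi|+|(G_j\Phi)^*|\le C\la z-x_j\ra e^{-|z-x_j|^2/2}$. So a product of two such functions with different centers has size $e^{Cd-d^2/4}$. A product of three, not all with the same center, has size $e^{Cd-d^2/3}$. This holds in $L^1$, $L^2$ and $L^\infty$, with or without the weight $e^{|x|}$.

Besides $\delta W$, the remainder $\cR$ contains only three kinds of terms: such triple products, such double products multiplied by $W$, and terms at least quadratic in $W$. Therefore
\[
\|\cR\|_X\le e^{Cd-d^2/3},
\]
and its Lipschitz constant is at most $e^{Cd-d^2/4}$.

Since $\|F_{p_j}\|_X\le C\fm$, the map $(w_j)\mapsto(\cM F_j)$ is a contraction of the ball for large $d$. It preserves the condition $w_{-j}=w_j^\flat$. The fixed point is continuous in the parameters, and
\begin{equation}\label{approx}
\|F_j-F_{p_j}\|_X+\big\|e^{-|x|}(G_j^{-1}W-w_{p_j})\big\|_{L^\infty}\le Ce^{-d}\fm.
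\end{equation}

\step{Step 3: the reduced system.}
Let $\nu_{j,k}=(\cF(U,\lambda_0+\delta)\,|\,G_jZ_k)$. We claim that $\cF(U,\lambda_0+\delta)=0$ as soon as
\begin{equation}\label{red}
(F_0|\psi_1)=0,\qquad(F_j|\psi_k)=\nu_{j,k}=0\qquad(1\le j\le n,\ k=1,2).
\end{equation}
Indeed, by parity we then have $(F_j|\psi_k)=\nu_{j,k}=0$ for all $|j|\le n$. By \eqref{defM} and \eqref{split}, $\cF$ is then a combination of the $G_jY_k'$, and it is orthogonal to the $G_jZ_k$. The matrix $(G_jY_k'|G_{j'}Z_{k'})$ tends to the identity as $d\to\infty$, which proves the claim.

By \eqref{approx}, $(F_j|\psi_k)=\mu_k(p_j)+O(e^{-d}\fm)$. To expand $\nu_{j,k}$, write
\[
\cF(U,\lambda_0+\delta)=\cF(\Sigma,\lambda_0)+\delta\Sigma+\delta W+AW-\big(\cN(\Sigma+W)-\cN(\Sigma)\big)
\]
and take the scalar product with $G_jZ_k$.

$\bullet$ The first term gives $\frac12\partial_{\theta_j}\cS(\Sigma)$ for $k=1$ and $\frac12\partial_{x_j}\cS(\Sigma)$ for $k=2$, the other copies being fixed.

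$\bullet$ Since $(\Phi|Z_k)=0$, the second term gives $O(\fm e^{Cd-d^2/2})$.

$\bullet$ In the last bracket, the terms containing some $G_i\Phi$ with $i\ne j$ contribute $O(\fm e^{Cd-d^2/3}+\fm^2e^{Cd-d^2/4})$. The term cubic in $W$ contributes $O(\fm^3)$.

$\bullet$ Since $\cL Z_k=0$, the other terms add up to $(\delta W_j-\cN_2(W_j)|Z_k)$, with $W_j=G_j^{-1}W$. By \eqref{approx} we may replace $W_j$ by $w_{p_j}$, at the cost of $O(e^{-d}\fm^2)$.

The function $p\mapsto(\delta w_p-\cN_2(w_p)|Z_k)$ is a real quadratic form, and Lemma \ref{lemflux} gives its restriction to $\{\mu_1=\mu_2=0\}$. It thus differs from the expression in that lemma by $\sum_l\beta_{kl}(p)\mu_l(p)$, for some linear forms $\beta_{kl}$. We replace $\nu_{j,k}$ by
\[
\widetilde\nu_{j,k}=\nu_{j,k}-\sum_l\beta_{kl}(p_j)(F_j|\psi_l),
\]
which does not change the solutions of \eqref{red}. Write $J_j=J(d_j,\Theta_j)$ and $J_{n+1}=0$. By \eqref{Sexp},
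\begin{align*}
\widetilde\nu_{j,1}&=\tfrac12(\partial_\Theta J_j-\partial_\Theta J_{j+1})+c_0\big(|a_{j+1}|^2-|a_j|^2\big)+O(e^{-d}\fm^2),\\
\widetilde\nu_{j,2}&=\tfrac12(\partial_dJ_j-\partial_dJ_{j+1})+O(e^{-d}\fm^2).
\end{align*}
We sum these equations from $j$ to $n$, and we set $\Theta_j=-\frac\pi2-\lambda_0d_j-\vartheta_jd_j^{-1/2}$ with $\vartheta_j$ bounded. By \eqref{Jasym} and \eqref{margin}, the system \eqref{red} is equivalent to a system of the form
\begin{gather}
\mu_1(p_0)=O(e^{-d}\fm),\qquad\mu_1(p_j)=O(e^{-d}\fm),\qquad\mu_2(p_j)=O(e^{-d}\fm),\label{R1}\\
\vartheta_j^2-\frac4{\sqrt3}=o(1),\qquad12\pi\vartheta_j-c_0\frac{|a_j|^2}{\epsilon(d_j)^2}=o(1),\label{R2}
\end{gather}
for $1\le j\le n$. The right-hand sides are continuous functions of the parameters, and the bounds are uniform. These are $4n+1$ real equations in $4n+1$ real unknowns.

In the next two steps we rescale the system so that it converges uniformly, along a sequence $d\to\infty$, to a smooth system with a nondegenerate solution. By Brouwer degree, \eqref{red} then has a solution for all large $d$ in that sequence.

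\step{Step 4: the case where $\ell_1$ and $\ell_2$ are independent.}
Let $\varrho$ be the affine involution of $\C=\R^2$ defined by
\[
\ell_1(\varrho(b))=-\ell_1(b)-1,\qquad\ell_2(\varrho(b))=\ell_2(b).
\]
Then $\varrho(0)\ne0$ and
\begin{equation}\label{refl}
\varrho(b)-b=(2\ell_1(b)+1)\varrho(0).
\end{equation}
Let $\mathsf M_\Theta(b)=\varrho(e^{i\Theta}\ov b)$, and let $\mathsf m_\Theta$ be its linear part. The linear part of $\varrho$ has determinant $-1$, so it has the form $b\mapsto\sigma_1b+\sigma_2\ov b$ with $|\sigma_2|\ge1$. Hence
\[
\det\mathsf m_\Theta=1,\qquad\mathrm{tr}\,\mathsf m_\Theta=2\,\mathrm{Re}(\sigma_2e^{-i\Theta}).
\]
There is therefore $\Theta_*$ near which $\mathsf m_\Theta$ has eigenvalues $e^{\pm i\beta(\Theta)}$, with $\beta(\Theta_*)=2\pi/N$ and $\beta'(\Theta_*)\ne0$.

Let $d\to\infty$ with $-\frac\pi2-\lambda_0d\equiv\Theta_*$ modulo $2\pi$. We use the unknowns $(t,b_j,\vartheta_j,s_j)$, where
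\[
\delta=\epsilon(d+t),\qquad a_j=\delta b_j,\qquad d_j=d+t+s_j/d.
\]
For $|t|\le1/200$ and bounded $b_j,s_j$, the conditions \eqref{adm} hold when $d$ is large. Moreover $\Theta_j\to\Theta:=\Theta_*-\lambda_0t$ modulo $2\pi$, and $\epsilon(d_j)^2/\delta^2\to e^{-s_j}$. After dividing \eqref{R1} by $\delta$, the limit system is
\begin{gather*}
b_{j+1}=\mathsf M_\Theta(b_j)\quad(\text{with }b_{n+1}=0),\qquad2\ell_1(b_1)+1=0,\\
\vartheta_j^2=\frac4{\sqrt3},\qquad12\pi\vartheta_j=c_0e^{s_j}|b_j|^2.
\end{gather*}

This system is triangular. The first equations give $b_j=\mathsf M^{j-n-1}(0)$. Since $\mathsf M$ is the product of $\varrho$ and a linear involution, we have $\varrho\,\mathsf M^{-n}=\mathsf M^n\varrho$ and $\varrho(0)=\mathsf M(0)$. Also $\mathsf M^{k+1}(0)-\mathsf M^k(0)=\mathsf m^k\varrho(0)$ and $\mathsf m^k+\mathsf m^{-k}=2\cos(k\beta)$. Therefore
\[
\varrho(b_1)-b_1=\mathsf M^{n+1}(0)-\mathsf M^{-n}(0)=\sum_{k=-n}^n\mathsf m^k\varrho(0)=\frac{\sin(N\beta/2)}{\sin(\beta/2)}\,\varrho(0).
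\]
By \eqref{refl}, $2\ell_1(b_1)+1=\sin(N\beta/2)/\sin(\beta/2)$, and this function of $t$ has a simple zero at $t=0$. At that point
\[
b_j=-\big(\mathsf m^{-1}+\dots+\mathsf m^{-(n+1-j)}\big)\varrho(0)\ne0,
\]
because the eigenvalues of $\mathsf m$ are primitive $N$-th roots of unity and $1\le n+1-j<N$. The last two equations then determine $\vartheta_j>0$ and $s_j$. The solution is nondegenerate.

\step{Step 5: the case where $\ell_1$ and $\ell_2$ are proportional.}
By Lemma \ref{lemfred} we can normalize $\psi_2$ so that $\ell_2=\ell_1\neq0$. Then $\mu_1(p_0)=2\ell_1(a_1)+\delta$ and, for $1\le j\le n$,
\[
\mu_1(p_j)+\mu_2(p_j)=2\ell_1(a_{j+1})+\delta,\qquad\mu_1(p_j)-\mu_2(p_j)=2\ell_1(e^{i\Theta_j}\ov{a_j})+\delta.
\]
Since $a_{n+1}=0$, linear combinations transform \eqref{R1} into equations stating that $\delta$, $\ell_1(a_j)$ and $\ell_1(e^{i\Theta_j}\ov{a_j})$ are $O(e^{-d}\fm)$.

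Let $\vartheta_*=(4/\sqrt3)^{1/2}$. Choose $b_*\in\ker\ell_1$ with $c_0|b_*|^2=12\pi\vartheta_*$, and $\Theta_*$ with $e^{i\Theta_*}\ov{b_*}=b_*$. Let $d\to\infty$ with $-\frac\pi2-\lambda_0d\equiv\Theta_*$ modulo $2\pi$, and set
\[
\delta=\epsilon(d)\delta',\qquad d_j=d+t_j,\qquad a_j=\epsilon(d_j)b_j,\qquad|t_j|\le\tfrac1{100}.
\]
Again \eqref{adm} holds for bounded $\delta',b_j$ and large $d$. By \eqref{margin}, the limit system is
\[
\delta'=0,\quad\vartheta_j^2=\frac4{\sqrt3},\quad12\pi\vartheta_j=c_0|b_j|^2,\quad\ell_1(b_j)=0,\quad\ell_1\big(e^{i(\Theta_*-\lambda_0t_j)}\ov{b_j}\big)=0.
\]
It has the solution $\delta'=0$, $\vartheta_j=\vartheta_*$, $b_j=b_*$, $t_j=0$. This solution is nondegenerate because $\ell_1(ib_*)\ne0$.

\step{Step 6: conclusion.}
In both cases we obtain solutions $U=\Sigma+W\in X^1$ along a sequence $d\to\infty$, with $\|W\|\le e^{Cd}\fm\to0$. Hence $M(U)\to NM(\Phi)=N/\alpha_0$. The functions $U$ and $U^*$ have the same number of zeros, and by \eqref{classi} this number is infinite for large $d$. Finally, the scaling preserves $|\alpha|/M(U)$ and allows us to prescribe the mass. Letting $N\to\infty$ gives the last assertion of the theorem. \qed

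\subsection{Proof of Proposition \ref{prop1}}

Since $p$ is symmetric, it suffices to solve
\[
\cF(U,\lambda_0+\delta)=\gamma\,\Pi\big(\partial_1p(|U|^2,|U^*|^2)U\big)
\]
for an even $U\in X^1$. By Lemma \ref{lemfred}, the map $(w,\delta)\mapsto\cL w+\delta\Phi$ is an isomorphism from $X^1_{\rm even}\times\R$ onto $X_{\rm even}$. The implicit function theorem gives the wave.

Apart from \eqref{upper} and the normalization of $|\alpha|$, which holds here, Section \ref{S2} and Lemma \ref{lemdecay} use only three properties of $f$. It is a polynomial vanishing to order three at the origin, it commutes with the phase rotations, and $\mathrm{Im}(\ov w\cdot f(w))=0$. These properties also give global well-posedness in $\HH^s$, and they hold for the perturbed system. \qed

\appendix

\section{Some technical results}

\subsection{Decay of the profiles}

\begin{lem}\label{lemdecay}
Let $\bU\in\E$ be the profile of a progressive wave with $\alpha=-1$. Then $e^{k|x|}\bU\in L^\infty$ for all $k$, and $\bU\in\HH^s$ for all $s$.
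\end{lem}

\begin{proof}
Functions in $\E$ tend to $0$ at infinity, so $\bu_*(t,z)\to0$ as $t\to\pm\infty$. Also $|\partial_t\bu_*(t,z)|=|\Pi f(\bU)|(z-t)$. Integrating over $t<0$ gives
\[
|\bU(z)|\le C\int_\C e^{-(x-x')_+^2/2}|\bU(z')|^3dL(z').
\]
Let $\rho_l(x)=\min(e^{kx},l)$. We have $\rho_l(x)e^{-(x-x')_+^2/2}\le C_k\rho_l(x')$, so for every $R$
\[
\|\rho_l\bU\|_{L^\infty}\le C_ke^{kR}\|\bU\|_{L^3}^3+C_k\|\bU\|_{L^2(x>R)}^2\|\rho_l\bU\|_{L^\infty}.
\]
Choose $R$ large and let $l\to\infty$. This gives $e^{kx}\bU\in L^\infty$. Integrating over $t>0$ gives the bound with $e^{-kx}$. Since $\bU=\Pi\bU\in L^2$, a second use of the kernel is not needed for the moments in $x$: the equation $\Gamma\bU=\mathrm{diag}(\lambda,\mu)\bU-\Pi f(\bU)$ handles them as follows.

We have $e^{k|x|}\Pi f(\bU)\in L^2$, because $|f(\bU)|\le C|\bU|^2|\bU|$. The pointwise bounds $|\bU(z)|\le\int_0^\infty|\Pi f(\bU)|(z\pm a)\,da$ and Minkowski's inequality then give $e^{\pm kx}\bU\in L^2$.

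It remains to control the moments in $y$. The map $\Pi f$ is smooth on $\E$ and commutes with $R_a$. The equation therefore shows, by induction on the order of differentiability, that $a\mapsto R_a\bU$ is smooth from $\R$ to $\E$. The formula for the kernel of $\Pi$ gives $\Pi(e^{-2iay}\bU)=e^{-a^2/2}R_a\bU$. Hence the characteristic function
\[
a\longmapsto\int_\C e^{-2iay}|\bU|^2dL=e^{-a^2/2}\la R_a\bU,\bU\ra
\]
is smooth, and all the moments in $y$ are finite.
\end{proof}

\subsection{The interaction energy: proof of Lemma \ref{lemJ}}

For real $a$ let $g_a=R_{-a}\varphi_0=\pi^{-1/2}e^{az-a^2/2-|z|^2/2}$. Then
\[
g_a^*=g_a,\qquad\Gamma g_a=-i\partial_ag_a,\qquad R_{-a}\Phi=\kappa\sqrt\pi(1+i\sqrt3\partial_a)g_a.
\]
Gaussian integration gives $\la g_a,g_b\ra=e^{-(a-b)^2/2}$ and
\[
\la g_ag_b,g_cg_e\ra=\frac1{2\pi}\exp\Big(-\frac14\big[(a-b)^2+(c-e)^2+(a+b-c-e)^2\big]\Big).
\]
Every term in the expansion of $\cS(\Sigma)$ is a derivative of one of these expressions, with $a,b,c,e$ among the $x_j$. The bracket then equals $\nu d^2+O(d)$, where $\nu$ is an even integer. We have $\nu=0$ only if the four indices coincide, and $\nu=2$ only if they take exactly two consecutive values. Up to $O(e^{Cd-d^2})$, together with first derivatives, only the interactions of neighbours remain.

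Consider then the two waves $\Phi$ and $\Phi'=e^{i\Theta}T_d\Phi=e^{i\phi}R_{-d}\Phi$, where $\phi=\Theta+\lambda_0d$. Put
\[
D=\Phi\Phi^*,\qquad D'=\Phi'\Phi'^*,\qquad B=\Phi\Phi'^*+\Phi'\Phi^*.
\]
The equations satisfied by $\Phi$ and $\Phi'$ give $2(A\Phi|\Phi')=\la D,B\ra=\la D',B\ra$. Hence
\[
\cS(\Phi+\Phi')=2\cS(\Phi)+J-\la D,D'\ra,\qquad J:=-\tfrac12\|B\|^2-\la D,B\ra,
\]
and $\la D,D'\ra$ belongs to the remainder. This proves \eqref{Sexp}.

Let $c=\cos\phi$ and $b=\cos\phi+\sqrt3\,d\sin\phi$. Then
\[
D=\kappa^2(1+3z^2)e^{-|z|^2},\qquad B=2\kappa^2\big(b+3cz(z-d)\big)e^{dz-d^2/2-|z|^2},
\]
and
\[
|B(z+d/2)|=2\kappa^2e^{-d^2/4-|z|^2}\big|b-\tfrac34d^2c+3cz^2\big|.
\]
Using $\int z^k\ov z^le^{-2|z|^2}dL=\frac\pi2\,2^{-k}k!\,\delta_{kl}$, we find $J=-\frac{64\pi}3e^{-d^2/2}P(d,\phi)$, where
\[
P(d,\phi)=\big(b-\tfrac34d^2c\big)^2+\tfrac92c^2+\big(1+\tfrac34d^2\big)b+\tfrac92(1-d^2)c.
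\]
At $\phi=-\frac\pi2-\vartheta d^{-1/2}$ we have $c=-\vartheta d^{-1/2}+O(d^{-3/2})$ and $b=-\sqrt3\,d+O(1)$. Therefore
\[
P=\frac9{16}d^3\Big(\vartheta^2-\frac4{\sqrt3}\Big)+O(d^{5/2}),\qquad\partial_\phi P=-\frac98\vartheta\,d^{7/2}+O(d^3),\qquad\partial_dP=O(d^2).
\]
Since
\[
\partial_\Theta J=-\frac{64\pi}3e^{-d^2/2}\partial_\phi P,\qquad\partial_dJ=\frac{64\pi}3e^{-d^2/2}\big(d\cdot P-\partial_dP-\lambda_0\partial_\phi P\big),
\]
the estimates \eqref{Jasym} follow. \qed

\end{document}
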